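\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Sym}{Sym}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Ceresa cycles of Picard curves via pencils of lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Laga and Shnidman that the curve $y^3=x^4+2tx^2+1$ has torsion Ceresa cycle exactly when $(\sqrt[3]{t^2-1},t)$ has finite order on $y^2=x^3+1$. The argument applies to every Picard curve in characteristic $\neq 3$ and compares the two torsion orders up to explicit constants. Its main tools are the localization sequence and the blow-up formula for Chow groups.
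\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $\neq 3$. A \emph{Picard curve} is a smooth plane quartic $C$ with affine equation
\begin{equation}\label{eq:picard}
y^3=f(x)=(x-\alpha_1)(x-\alpha_2)(x-\alpha_3)(x-\alpha_4),
\end{equation}
where the $\alpha_i$ are distinct. It has a single point $\infty$ at infinity, and $\iota(p)=[p-\infty]$ embeds it in its Jacobian $J$. Its \emph{Ceresa cycle} is the class
\[
\kappa_\infty(C):=[\iota(C)]-(-1)^*[\iota(C)]\in\CH_1(J)
\]
modulo rational equivalence. The analogous class has infinite order for a very general complex curve of genus at least three \cite{Ceresa}, but for a given curve it is usually hard to decide whether it is torsion. Laga and Shnidman decided this for all bielliptic Picard curves \cite[Theorem 1.1]{LS1}.

\begin{theorem}[Laga--Shnidman]\label{thm:main}
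Assume $\operatorname{char}k\neq2,3$ and let $t\in k\setminus\{\pm1\}$. Let $C_t$ be the Picard curve $y^3=x^4+2tx^2+1$, and let $Q$ be any point of the form $(\sqrt[3]{t^2-1},t)$ on the elliptic curve $\widehat E\colon y^2=x^3+1$. Then $\kappa_\infty(C_t)$ has finite order if and only if $Q$ does.
\end{theorem}

The purpose of this paper is to give an elementary proof. The bielliptic involution plays no role in it, and what we prove is the following more precise statement. Consider the elliptic curve and the cross-ratio
\[
E\colon v^2-v=u^3,\qquad
\lambda:=\frac{(\alpha_1-\alpha_4)(\alpha_3-\alpha_2)}{(\alpha_1-\alpha_2)(\alpha_3-\alpha_4)}.
\]

\begin{theorem}\label{thm:picard}
Let $C$ be the Picard curve \eqref{eq:picard}, let $P\in E(k)$ have $v$-coordinate $\lambda$, and let $n\in\Z$.
\begin{enumerate}
\item If $n\,\kappa_\infty(C)=0$, then $27nP=0$.
\item If $nP=0$, then $486n\,\kappa_\infty(C)=0$.
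\end{enumerate}
\end{theorem}

The three choices of $P$ are permuted by automorphisms of $E$, so they have the same order. For $C_t$ the roots can be ordered so that $2\lambda-1=t$, and Theorem \ref{thm:main} follows; see \S\ref{subsec:main}. In \S\ref{sec:cor} we deduce a version over arbitrary fields, and show that $486\,\kappa_\infty(C)$ is always algebraically trivial. We have not tried to optimize the constants.

\subsection{Summary of proof}
Let $C^\circ$ be the complement of the five ramification points of $x\colon C\to\PP^1$. The lines through a point $p\in C$ cut out a pencil of divisors of degree three, that is, a rational curve $L_p\subset\Sym^3C$. Up to $3$-torsion, the five ramification points give the same class. In \S\ref{sec:picard} we relate the Ceresa cycle to the restriction of this class to $\Sym^3C^\circ$.

Lagrange interpolation at the roots of $f$ gives a finite morphism from $\Sym^3C^\circ$ to the threefold
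\[
U\colon\ a_1+a_2+a_3+a_4=a_1a_2a_3a_4\quad\text{in }\Gm^4,
\]
which does not depend on $f$. Solving for $a_4$ exhibits $U$ as an open subset of the blow-up of $\Gm^3$ along an open part of $E$. It follows that $\CH_1(U)$ is $E(k)$ modulo a subgroup of order three. The key observation is that the pencil of lines through $(\alpha_4,0)$ maps onto a single exceptional fiber, namely the one above $P$. Pushing forward to $U$ then proves Part (1) of Theorem \ref{thm:picard}, and pulling back from $U$ proves Part (2).

\subsection{Previous results}
The proof in \cite{LS1} builds an isomorphism of relative Chow motives from the quaternionic multiplication on a Prym surface. It then locates the Ceresa cycle using the Mordell--Weil group of an elliptic surface and a computer calculation on one fiber. That paper also obtains a height formula, which we do not reprove. In \cite[Theorem C]{LS2} the same authors treat all Picard curves in characteristic zero, by combining the bielliptic case with Schoen's work on the Hodge conjecture for abelian fourfolds. Their criterion is phrased in terms of the invariants of the binary quartic $f$, and their point is, up to isomorphism, the image of our $P$ under a $3$-isogeny. So in characteristic zero the torsion criterion of Theorem \ref{thm:picard} is due to them, as is the algebraic triviality of some multiple of $\kappa_\infty(C)$. Our contribution is the proof, together with the explicit constants and the wider range of characteristics. We use no result from \cite{LS1,LS2}.

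Several ingredients have antecedents. The threefold $U$ is a quotient of $(C^\circ)^3$ by $\mu_3^2\rtimes S_3$, and Schoen \cite{Schoen} used quotients of this kind, along with linear systems in symmetric powers, to construct algebraic cycles. It is also an open part of a quotient of the Fermat cubic threefold, and our computation of $\CH_1(U)$ is in the spirit of the inductive structure of Shioda and Katsura \cite{SK}. Beauville and Schoen \cite{BS} studied the Ceresa cycle of one Picard curve through a uniruled quotient of its Jacobian. Lemma \ref{lem:kernel} reflects the classical fact that $\Sym^3C\to J$ is a blow-up \cite{MP}, which also appears in \cite[\S2.3]{LS1}. The inclusion--exclusion in Proposition \ref{prop:Psi} is that of Gross and Schoen \cite{GS}. Propositions \ref{prop:pencil} and \ref{prop:Psi} serve as a direct substitute for S.~Zhang's comparison of Ceresa and modified diagonal cycles \cite[Theorem 1.5.5]{Zhang}, of which an integral version is given in \cite{LMPRT}.

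\subsection{Notation and conventions}\label{subsec:notation}
\begin{itemize}
\item Chow groups have integer coefficients, and $\sim$ denotes linear equivalence.
\item We fix a primitive cube root of unity $\omega$ and an element $c$ with $c^3=\prod_{i=1}^4f'(\alpha_i)$.
\item Up to and including the proof of Theorem \ref{thm:picard}, we only need $k$ to be a field of characteristic $\neq3$ containing $\omega$, $c$ and the $\alpha_i$. Subvarieties and morphisms are described on geometric points. The extra generality matters only in \S\ref{subsec:fields}.
\end{itemize}

\section{Background on Chow groups}

Besides proper pushforward and flat pullback, we use two standard facts from \cite{Fulton}.

\subsection{Localization}
For a closed subscheme $Z$ of a variety $Y$, the sequence
\[
\CH_i(Z)\to\CH_i(Y)\to\CH_i(Y\setminus Z)\to0
\]
is exact \cite[Proposition 1.8]{Fulton}. Since $\CH_1(\A^2)=\CH_1(\A^3)=0$ \cite[\S1.9]{Fulton}, the group $\CH_1$ vanishes for every open subset of $\A^2$ or $\A^3$.

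\subsection{The blow-up formula}
Let $\beta\colon\widetilde T\to T$ be the blow-up of a smooth threefold along a smooth closed curve, neither assumed proper. Call the curve $Z$. Then
\begin{equation}\label{eq:blowup}
\CH_0(Z)\oplus\CH_1(T)\to\CH_1(\widetilde T),\qquad([z],\gamma)\mapsto[\beta^{-1}(z)]+\beta^*\gamma,
\end{equation}
is an isomorphism \cite[Theorem 3.3(b) and Proposition 6.7(e)]{Fulton}.

\section{Picard curves and their Ceresa cycles}\label{sec:picard}

In this section we compare $\kappa:=\kappa_\infty(C)$ with one curve in $\Sym^3C$ and one curve in $C^3$.

\subsection{Definitions}
Let $\sigma(x,y)=(x,\omega y)$. The fixed points of $\sigma$ on $C$ are $\infty$ and $e_i:=(\alpha_i,0)$ for $1\le i\le4$; let $C^\circ$ be their complement. The fibers of $x\colon C\to\PP^1$ are linearly equivalent, so
\begin{equation}\label{eq:trace}
p+\sigma p+\sigma^2p\sim3\infty\quad\text{for all }p\in C,\qquad\text{and in particular }3e_i\sim3\infty.
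\end{equation}
The line at infinity cuts out $4\infty$, which is therefore a canonical divisor. Put $C^+:=\iota(C)$ and $C^-:=-\iota(C)$, so that $\kappa=[C^+]-[C^-]$. We write
\[
S:=\Sym^3C,\qquad S^\circ:=\Sym^3C^\circ,\qquad X:=(C^\circ)^3,
\]
and let $\Sigma\colon S\to J$ be the map $D\mapsto[D-3\infty]$.

\subsection{Pencils of lines}
For $p\in C$, let $L_p\subset S$ be the pencil $|4\infty-p|$ cut out by the lines through $p$, and let $L_p^\circ:=L_p\cap S^\circ$. For instance, $L_\infty$ consists of the fibers $p+\sigma p+\sigma^2p$ of $x$. We also need the curves
\[
A:=\{p+2\infty: p\in C\},\qquad B:=\{\sigma p+\sigma^2p+\infty: p\in C\}.
\]
Both are $\sigma$-stable and disjoint from $S^\circ$. By \eqref{eq:trace}, $\Sigma$ maps them isomorphically onto $C^+$ and $C^-$ respectively.

\begin{lemma}\label{lem:kernel}
There is a $\sigma$-equivariant homomorphism $\ell\colon\CH_0(C)\to\CH_1(S)$ that sends each $p\in C(k)$ to $[L_p]$ and whose image contains the kernel of $\Sigma_*\colon\CH_1(S)\to\CH_1(J)$.
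\end{lemma}

\begin{proof}
Let $\rho\colon W\to C$ be the $\PP^1$-bundle of pairs consisting of a point $p\in C$ and a line through $p$. Taking residual intersections gives a morphism $\nu\colon W\to S$ that embeds $\rho^{-1}(p)$ as $L_p$. Since $\Sigma\circ\nu=-\iota\circ\rho$ and $-\iota$ is an embedding, $\nu$ is a closed immersion. Set $\ell:=\nu_*\rho^*$.

The fibers of $\Sigma$ are the complete linear systems. By Riemann--Roch, those of positive dimension are exactly the $L_p$. Hence $\Sigma$ restricts to an isomorphism $S\setminus W\to J\setminus C^-$, and by localization any $\gamma\in\ker\Sigma_*$ comes from $\CH_1(W)$. By \eqref{eq:trace}, $B$ is a section of the ruled surface $W$, so $\gamma=m[B]+\ell(z)$ for some $m\in\Z$ and $z\in\CH_0(C)$. Applying $\Sigma_*$ gives $m[C^-]=0$, and thus $m=0$.
\end{proof}

Applying $\ell$ to the relation $3e_4\sim3\infty$ gives
\begin{equation}\label{eq:move}
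3[L_\infty]=3[L_{e_4}]\quad\text{in }\CH_1(S).
\end{equation}

\begin{proposition}\label{prop:pencil}
If $n\kappa=0$, then $3n[L_\infty^\circ]=0$ in $\CH_1(S^\circ)$.
\end{proposition}

\begin{proof}
We have $\Sigma_*([B]-[A])=-\kappa$, so Lemma \ref{lem:kernel} gives $n([B]-[A])=\ell(z)$ for some $z\in\CH_0(C)$, say of degree $d$. Applying $1+\sigma+\sigma^2$ and using \eqref{eq:trace}, we get
\begin{equation}\label{eq:AB}
3n([B]-[A])=3d\,[L_\infty].
\end{equation}
To find $d$, take degrees with respect to the map $S\to\Sym^3\PP^1=\PP^3$ induced by $x$. On $A$, $B$ and $L_\infty$ this map takes the values $\xi+2\infty$, $2\xi+\infty$ and $3\xi$, where $\xi=x(p)$. These are maps of degree $1$, $2$ and $3$ in $\xi$, while $\xi$ has degree $3$ on $A$ and $B$ and degree $1$ on $L_\infty$. So the three curves have degrees $3$, $6$ and $3$, and \eqref{eq:AB} forces $d=n$. Now restrict \eqref{eq:AB} to $S^\circ$.
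\end{proof}

\subsection{Twisted diagonals}
For $(i,j)\in\F_3^2$, define
\[
\Gamma_{i,j}:=\{(p,\sigma^ip,\sigma^jp): p\in C^\circ\}\subset X,\qquad\Gamma:=\Gamma_{1,2}.
\]

\begin{proposition}\label{prop:Psi}
There is a homomorphism $\Psi\colon\CH_1(X)\to\CH_1(J)$ with $\Psi([\Gamma])=9\kappa$.
\end{proposition}

\begin{proof}
For $I\subset\{1,2,3\}$, let $s_I\colon C^3\to J$ send $(p_1,p_2,p_3)$ to $\sum_{i\in I}\iota(p_i)$, and put
\[
\Phi:=\sum_I(-1)^{|I|+1}(s_I)_*\colon\CH_1(C^3)\to\CH_1(J).
\]
An integral curve in $C^3\setminus X$ has, after permuting the factors, the form $Z\times\{e\}$ with $e$ a fixed point of $\sigma$. By \eqref{eq:trace}, $3[Z\times\{e\}]=3[Z\times\{\infty\}]$. Moreover $\Phi([Z\times\{\infty\}])=0$, because for each $I\subset\{1,2\}$ the terms indexed by $I$ and $I\cup\{3\}$ cancel. By localization, $3\Phi$ factors through a homomorphism $\Psi$ on $\CH_1(X)$.

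Let $\overline\Gamma\simeq C$ be the closure of $\Gamma$ in $C^3$. By \eqref{eq:trace}, $s_I$ maps $\overline\Gamma$ isomorphically onto $C^+$ if $|I|=1$, isomorphically onto $C^-$ if $|I|=2$, and to a point otherwise. Therefore $\Phi([\overline\Gamma])=3[C^+]-3[C^-]=3\kappa$.
\end{proof}

\begin{lemma}\label{lem:nine}
In $\CH_1(X)$ we have $[\Gamma_{0,0}]+[\Gamma_{1,2}]+[\Gamma_{2,1}]=3[\Gamma]$.
\end{lemma}

\begin{proof}
For a subset $\Lambda\subset\F_3^2$, write $[\Lambda]:=\sum_{(i,j)\in\Lambda}[\Gamma_{i,j}]$. As $x$ is \'etale on $C^\circ$, the function $x(p_3)-x(p_1)$ on the surface $\{p_2=\sigma^ip_1\}\subset X$ has divisor $\sum_j\Gamma_{i,j}$. So $[\Lambda]=0$ for every affine line $\Lambda$ on which $i$ is constant, and hence $[\F_3^2]=0$. Using $x(p_2)-x(p_1)$ on the surfaces $\{p_3=\sigma^rp_1\}$ and $\{p_3=\sigma^rp_2\}$, we likewise get $[\Lambda]=0$ for the lines on which $j$ or $j-i$ is constant.

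The four lines through $(1,2)$ cover that point four times and every other point once, so their classes add up to $3[\Gamma]+[\F_3^2]=3[\Gamma]$. Three of these classes vanish, and the fourth line is $i+j=0$.
\end{proof}

\section{Proof of main theorem}\label{sec:proof}

We compute $\CH_1(U)$ in \S\ref{subsec:U}, map $S^\circ$ to $U$ in \S\ref{subsec:q}, and find the image of $L_{e_4}$ in \S\ref{subsec:image}. The theorems follow in \S\ref{subsec:main}.

\subsection{The Chow group of $U$}\label{subsec:U}
Let $O$ be the origin of $E$. The divisor of $v$ is $3(0,0)-3O$, so $H:=\{O,(0,0),(0,1)\}$ is a subgroup of order three. Put $E^\circ:=E\setminus H$. On $T:=\Gm^3$ consider the functions
\[
F:=a_1+a_2+a_3,\qquad G:=a_1a_2a_3-1.
\]
The map
\begin{equation}\label{eq:eps}
\epsilon\colon E^\circ\to T,\qquad(u,v)\mapsto\Big(\frac vu,\ \frac{1-v}u,\ -\frac1u\Big),
\end{equation}
is an isomorphism onto the subscheme $F=G=0$, with inverse $u=-1/a_3$, $v=-a_1/a_3$. The threefold $U\subset T\times\Gm$ of the introduction has equation $a_4G=F$, so it contains the curve $\{\epsilon(R)\}\times\Gm$ for each $R\in E^\circ$.

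\begin{proposition}\label{prop:U}
The threefold $U$ is smooth and irreducible. There is a surjective homomorphism $\varphi\colon E(k)\to\CH_1(U)$ with kernel $H$ such that $\varphi(R)=[\{\epsilon(R)\}\times\Gm]$ for all $R\in E^\circ(k)$.
\end{proposition}

\begin{proof}
The blow-up $\widetilde T$ of $T$ along $\epsilon(E^\circ)$ is the hypersurface in $T\times\PP^1$ with equation $a_4G=F$, where now $a_4\in\PP^1$. It is smooth and irreducible, and $U$ is the open subset where $a_4\neq0,\infty$. The complement of $U$ consists of copies of the surfaces $\{F=0\}$ and $\{G=0\}$ in $T$. Both are isomorphic to open subsets of $\A^2$, so $\CH_1(\widetilde T)\simeq\CH_1(U)$ by localization. Since $\CH_1(T)=0$, formula \eqref{eq:blowup} gives $\CH_0(E^\circ)\simeq\CH_1(\widetilde T)$. Finally, $R\mapsto[R]$ identifies $E(k)$ with $\CH_0(E)/\Z[O]$, and hence $E(k)/H$ with $\CH_0(E^\circ)$.
\end{proof}

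\subsection{A finite morphism}\label{subsec:q}
For $D=\sum_{j=1}^3(x_j,y_j)\in S^\circ$, put
\[
g(x):=\prod_{j=1}^3(x-x_j),\qquad b_i:=\frac{g(\alpha_i)}{f'(\alpha_i)}\quad(1\le i\le4),\qquad w:=\frac{y_1y_2y_3}{c}.
\]
The $b_i$ and $w$ are invertible functions on $S^\circ$. Comparing leading coefficients in the Lagrange formula $g(x)=\sum_ib_if(x)/(x-\alpha_i)$, and using $\prod_ig(\alpha_i)=\prod_jf(x_j)=(y_1y_2y_3)^3$, we find
\begin{equation}\label{eq:bw}
b_1+b_2+b_3+b_4=1,\qquad b_1b_2b_3b_4=w^3.
\end{equation}
The substitution $a_i=b_i/w$ identifies the subvariety \eqref{eq:bw} of $\Gm^5$ with $U$; its inverse is given by $w=1/(a_1a_2a_3a_4)$ and $b_i=wa_i$. We obtain morphisms
\[
q\colon S^\circ\to U,\qquad h\colon X\to S^\circ\xrightarrow{\,q\,}U.
\]

\begin{lemma}\label{lem:h}
The morphism $q$ is finite, $h$ is finite and flat, and $h^*h_*[\Gamma]=54[\Gamma]$ in $\CH_1(X)$.
\end{lemma}

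\begin{proof}
By Lagrange interpolation, $V:=\{b\in\Gm^4:\sum b_i=1\}$ is the space of monic cubics $g$ vanishing at no $\alpha_i$, in other words $V=\Sym^3(\A^1\setminus\{\alpha_1,\dots,\alpha_4\})$. The maps $S^\circ\to V$ and $X\to V$ induced by $x$ are finite, the second of degree $3^3\cdot6$, and they factor through the triple cover $U\to V$. So $q$ is finite and $h$ is finite of degree $54$. A finite morphism between smooth threefolds is flat \cite[Theorem 23.1]{Matsumura}.

The curve $h(\Gamma)$ consists of the points with $g=(x-\xi)^3$ and $cw=f(\xi)$ for some $\xi$. Its preimage is therefore the union of the $\Gamma_{i,j}$ with $i+j=0$. The automorphism $1\times\sigma\times\sigma^2$ of $X$ preserves $h$ and permutes these three curves cyclically, so there is an equality of cycles
\[
h^*h_*\Gamma=\mu\,(\Gamma_{0,0}+\Gamma_{1,2}+\Gamma_{2,1})
\]
for some integer $\mu$. Applying $h_*$ gives $54=3\mu$, and Lemma \ref{lem:nine} finishes the proof.
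\end{proof}

\subsection{The image of the pencil}\label{subsec:image}

\begin{proposition}\label{prop:image}
There is a point $P\in E^\circ(k)$ with $v$-coordinate $\lambda$ such that $q_*[L_{e_4}^\circ]=3\varphi(P)$.
\end{proposition}

\begin{proof}
The vertical and horizontal lines through $e_4$ give divisors outside $S^\circ$. The remaining lines are $y=m(x-\alpha_4)$ with $m\in\Gm$. For the residual intersection of such a line with $C$ we have
\[
g(x)=\frac{f(x)}{x-\alpha_4}-m^3(x-\alpha_4)^2.
\]
Hence $g(\alpha_i)=-m^3(\alpha_i-\alpha_4)^2$ for $i\le3$, and $g(\alpha_4)=f'(\alpha_4)$. None of these values is zero, so $m$ identifies $L_{e_4}^\circ$ with $\Gm$. Moreover
\[
y_1y_2y_3=m^3\prod_j(x_j-\alpha_4)=-m^3f'(\alpha_4).
\]
On $L_{e_4}^\circ$, the morphism $q$ is therefore given by
\[
a_i=\frac{c\,(\alpha_i-\alpha_4)^2}{f'(\alpha_i)f'(\alpha_4)}\quad(i=1,2,3),\qquad a_4=-\frac{c}{m^3f'(\alpha_4)}.
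\]
The first three coordinates are constant and the fourth is not, so the equation $a_4G=F$ forces $F=G=0$. Thus $(a_1,a_2,a_3)=\epsilon(P)$ for some $P\in E^\circ(k)$, and $q$ maps $L_{e_4}^\circ$ onto $\{\epsilon(P)\}\times\Gm$ with degree three. By \eqref{eq:eps},
\[
v(P)=-\frac{a_1}{a_3}=-\frac{(\alpha_1-\alpha_4)^2f'(\alpha_3)}{(\alpha_3-\alpha_4)^2f'(\alpha_1)}=\frac{(\alpha_1-\alpha_4)(\alpha_3-\alpha_2)}{(\alpha_1-\alpha_2)(\alpha_3-\alpha_4)}=\lambda.\qedhere
\]
\end{proof}

\subsection{Proof of the main theorem}\label{subsec:main}

\begin{proof}[Proof of Theorem \ref{thm:picard}]
We may take $P$ as in Proposition \ref{prop:image}. The map $X\to S^\circ$ sends $\Gamma$ onto $L_\infty^\circ$ with degree three. Together with \eqref{eq:move}, this gives
\begin{equation}\label{eq:key}
h_*[\Gamma]=3q_*[L_\infty^\circ]=3q_*[L_{e_4}^\circ]=9\varphi(P).
\end{equation}
If $n\kappa=0$, then $\varphi(9nP)=0$ by Proposition \ref{prop:pencil} and \eqref{eq:key}. So $9nP\in H$, and $27nP=0$. This proves (1).

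Next apply $\Psi\circ h^*$ to \eqref{eq:key}. By Lemma \ref{lem:h} and Proposition \ref{prop:Psi}, we obtain
\begin{equation}\label{eq:formula}
486\,\kappa=9\,\Psi\big(h^*\varphi(P)\big).
\end{equation}
Since $\Psi\circ h^*\circ\varphi$ is a homomorphism, (2) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Order the roots of $x^4+2tx^2+1$ as $(r,-r,-r^{-1},r^{-1})$, where $r^2+r^{-2}=-2t$. Then
\[
\lambda=\frac{(r-r^{-1})^2}{-4}=\frac{t+1}2.
\]
The isomorphism $E\to\widehat E$ given by $(u,v)\mapsto(\sqrt[3]4\,u,\,2v-1)$ therefore takes a point with $v$-coordinate $\lambda$ to $Q$, and Theorem \ref{thm:picard} applies.
\end{proof}

\section{Corollaries of the proof}\label{sec:cor}

\subsection{Arbitrary base fields}\label{subsec:fields}

\begin{corollary}\label{cor:fields}
Let $k_0$ be any field of characteristic $\neq3$ and let $f\in k_0[x]$ be a monic separable quartic. Then Theorem \ref{thm:picard} holds for the Ceresa cycle of $y^3=f(x)$ over $k_0$, with $P\in E(\overline{k_0})$ and with $486$ replaced by $144\cdot486$.
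\end{corollary}

\begin{proof}
The degree of $k=k_0(\omega,\alpha_1,\dots,\alpha_4,c)$ over $k_0$ divides $2\cdot24\cdot3=144$, and Theorem \ref{thm:picard} holds over $k$ by \S\ref{subsec:notation}. Base change to $k$ followed by pushforward to $k_0$ is multiplication by $[k:k_0]$, so the kernel of base change is killed by $144$.
\end{proof}

Suppose that $\operatorname{char}k_0\neq2,3$ and $f=x^4+ax^2+b$. Ordering the roots as $(r,-r,-s,s)$ gives $2\lambda-1=a/(2rs)$, where $(rs)^2=b$. So over $\overline{k_0}$, the pair $(E,P)$ is isomorphic to the curve $y^2=x^3+4b(a^2-4b)^2$ with the point $(a^2-4b,\,a(a^2-4b))$. Corollary \ref{cor:fields} thus also recovers the refinement of Theorem \ref{thm:main} in \cite[\S5.5]{LS1}, which allows any base field and asserts that the ratio of the two torsion orders takes finitely many values.

\subsection{Algebraic triviality}

\begin{corollary}
For every Picard curve $C$ over an algebraically closed field of characteristic $\neq3$, the class $486\,\kappa_\infty(C)$ is algebraically trivial.
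\end{corollary}

\begin{proof}
As $h$ is flat, the subschemes $h^{-1}(\{\epsilon(R)\}\times\Gm)$ of $X$ form a flat family over $E^\circ$. Its closure in $E\times C^3$ is flat over $E$; denote the fibers by $Z_R$. For $R\in E^\circ(k)$, the class $[Z_R]$ restricts to $h^*\varphi(R)$ on $X$. Write $P=R_1-R_2$ with $R_1,R_2\in E^\circ(k)$. With $\Phi$ as in the proof of Proposition \ref{prop:Psi}, formula \eqref{eq:formula} becomes
\[
486\,\kappa=27\,\Phi([Z_{R_1}]-[Z_{R_2}]).
\]
The class $[Z_{R_1}]-[Z_{R_2}]$ is algebraically trivial, and proper pushforwards preserve this property \cite[Proposition 10.3]{Fulton}.
\end{proof}

\end{document}
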